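# A Square-Root Law for Online Right-Sizing of Heterogeneous Data Centers

Claude

*Autonomous unpublished manuscript*

## Abstract

In a data center with $d$ server types, an online algorithm must decide how many servers of each type to keep running. Albers and Quedenfeld showed that the optimal deterministic competitive ratio lies between $2d$ and $2d+1$. The known randomized bounds are also linear in $d$.

We prove that the optimal randomized ratio is $\Theta(\sqrt d)$. The upper bound is independent of the horizon, the number of servers and all cost parameters. It requires no convexity, only that additional servers never increase the cost of serving the load. It therefore also gives the tight bound $O(\sqrt m)$ for weighted online set cover with $m$ sets and for several of its generalizations. The lower bound holds even for fixed convex cost functions known in advance.

For convex costs we also give a tight $O(\log d)$ bound for fractional schedules and an efficient $O(\log d\log T)$-competitive integral algorithm for horizon $T$.

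## 1. Introduction

### 1.1 The problem

There are $m_j\ge1$ servers of type $j\in[d]$. Powering one up costs $\beta_j>0$. A configuration is a vector in $\mathcal M=\prod_j\{0,\dots,m_j\}$, and initially $x_0=0$.

In **monotone right-sizing**, slot $t=1,\dots,T$ reveals

- idle costs $\ell_{t,j}\ge0$, and
- a coordinatewise nonincreasing service cost $h_t:\mathcal M\to[0,\infty]$ with $h_t(m_1,\dots,m_d)<\infty$.

The algorithm then chooses $x_t\in\mathcal M$. A schedule $X=(x_t)$ costs $H(X)+W(X)$, where
$$
H(X)=\sum_t h_t(x_t),\qquad
W(X)=\sum_{t,j}\Big(\ell_{t,j}x_{t,j}+\beta_j(x_{t,j}-x_{t-1,j})^+\Big).
$$

The **convex model** of Albers and Quedenfeld [AQ21b], which extends that of Lin, Wierman, Andrew and Thereska [LWAT13], is a special case. Slot $t$ brings a load $\lambda_t\le\sum_jm_ju_j$, where $u_j$ is the capacity of a type-$j$ server. Running that server at load $z\in[0,u_j]$ costs $f_{t,j}(z)$, a nonnegative, continuous, nondecreasing convex function. Put $\ell_{t,j}=f_{t,j}(0)$ and $\varphi_{t,j}=f_{t,j}-\ell_{t,j}$. Then
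$$
h_t(x)=\min\Big\{\sum_jx_j\varphi_{t,j}(z_j):\ 0\le z_j\le u_j,\ \sum_jx_jz_j=\lambda_t\Big\},\tag{1}
$$
with $\min\emptyset=\infty$. This function is nonincreasing, because $x\varphi(y/x)$ is nonincreasing in $x$ whenever $\varphi$ is convex and $\varphi(0)=0$.

An algorithm is $c$-competitive if its expected cost is at most $c\cdot\mathrm{OPT}$ on every input fixed in advance.

### 1.2 Previous results

**Right-sizing.** Albers and Quedenfeld [AQ21b] gave a $(2d+1+\varepsilon)$-competitive deterministic algorithm for the convex model. For time- and load-independent costs, they proved a deterministic lower bound of $2d$ and gave a randomized $\frac e{e-1}d$-competitive algorithm, assuming that no type dominates another [AQ21a]. To our knowledge, no $o(d)$ bound was known for the convex model. Both papers ask how fractional schedules can be rounded.

**Fractional schedules.** These are a special case of convex function chasing, where Sellke [Sel20] achieves ratio $d+1$. Christianson [Chr26] showed that general convex chasing requires $\Omega(d)$ in every norm. Logarithmic ratios are known for fractional problems with linear covering constraints [BCN14, GN14, BBLS23].

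**Online covering.** Online set cover with $m$ sets is the case of monotone right-sizing with $d=m$, no idle costs and one covering constraint per slot. For arbitrary upward-closed constraints on $m$ variables, Koufogiannakis and Young [KY13] achieve deterministic ratio $m$.

For *unweighted* set cover, Korman [Kor04] gave a randomized ratio of $O(\mathrm{OPT}\log m)$. Combined with the trivial bound $m/\mathrm{OPT}$, this gives $O(\sqrt{m\log m})$. Doron-Arad and Naor [DN26] proved a lower bound of $\Omega(\sqrt m)$, leaving a logarithmic gap. For $n$ requests and $\log^2n\le m\le2^n$, Levin [Lev26] proved a lower bound of $\Omega\big(\frac{\log m\log n}{\log\log m+\log\log n}\big)$.

### 1.3 New results

**Theorem 1 (main result).** *Monotone right-sizing has a randomized $768\sqrt d$-competitive algorithm.*

**Theorem 2.** *For every $d\ge2$ there is a data center in the convex model, with $m_j=\beta_j=1$ and time-independent piecewise linear costs, on which every randomized algorithm has ratio at least $\lfloor\sqrt{d/2}\rfloor/48$. This holds even if an arbitrary additive constant is allowed.*

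So the randomized competitive ratio is $\Theta(\sqrt d)$ in both the time-dependent and the time-independent model of [AQ21b]. Theorem 1 also closes the gap left in [DN26], and does so for weighted and more general problems.

**Corollary 3.** *The randomized competitive ratio, as a function of $m$ alone, is $\Theta(\sqrt m)$ for each of the following online problems:*

- *weighted set cover with $m$ sets;*
- *non-metric facility location with $m$ facilities;*
- *covering with $m$ bounded integer variables, a nonnegative linear objective and arbitrary upward-closed constraints.*

The last problem includes covering integer programs and submodular cover.

Our final result shows that, in the convex model, polynomial dependence on $d$ requires both integrality and very long break-even times. Let
$$
\tau=\min\Big\{T,\ \max\big\{1,\ \max_{t,j}\beta_j/\ell_{t,j}\big\}\Big\},\qquad\text{with }\beta_j/0=\infty .
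$$

**Theorem 4.** *In the convex model:*

*(a) For fractional schedules, the optimal competitive ratio is $\Theta(\log(d+1))$.*

*(b) For integral schedules there is a randomized $O(\log(d+1)\log(\tau+1))$-competitive algorithm. It need not know $\tau$. For explicitly given rational piecewise linear costs, its expected number of arithmetic operations is polynomial in the input size, even when $d$ is not constant.*

The main new argument is the proof of Theorem 1. Theorem 2 embeds the construction of [DN26] into fixed cost functions, and Theorem 4 is a reduction to the covering algorithm of [GN14].

We have not optimized the constant in Theorem 1, so the improvement over $2d+1$ is asymptotic. Its algorithm takes exponential time. Some inefficiency is unavoidable: already for set cover, algorithms with $\mathrm{poly}(m)$ memory have ratio $\Omega(m/\log m)$ [DN26].

### 1.4 The idea behind Theorem 1

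We first replace powering up and idling by the purchase of leases. As in [AQ21b], the algorithm holds whatever an optimal solution for the input so far would hold. As in follow-the-perturbed-leader [KV05], that solution is computed with random prices.

We use the value of this perturbed optimum as a clock. A lease of price $w$ that has been available for clock time $\sqrt d\,w$ is affordable outright: over all $d$ types, such leases cost $O(\sqrt d)$ per unit of clock time. Two mechanisms control the remaining, *young* leases.

1. With random prices, a lease that enters the optimum typically enters by a margin. It must then remain in the optimum until the clock has advanced by that margin.
2. We change the objective, by only a constant factor, so that no solution holds more than $\sqrt d$ young leases at once.

Together these bound the rate of spending on young leases. A weighted form of the second mechanism avoids all logarithmic losses.

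## 2. Epochs and leases

Reductions of this kind are standard; compare [Mey05, GTW14, AQ21b].

For each type $j$, partition the slots from left to right into **epochs**. Suppose an epoch starts at slot $b$.

- If $\ell_{b,j}>\beta_j$, the epoch is $\{b\}$ and is called *heavy*.
- Otherwise it is the longest interval $[b,e]\subseteq[1,T]$ with $\sum_{t=b}^e\ell_{t,j}\le\beta_j$ and is called *light*.

Its price is $w_E=\beta_j+\max\{\beta_j,\ell_{b,j}\}$. On seeing $\ell_{t,j}$, the algorithm knows whether a new epoch starts and, if so, its price.

Epochs of different types are regarded as distinct, and $j(E)$ denotes the type of $E$. For a possibly fractional schedule $X$, put
$$
P(X)=\sum_E w_E\max_{t\in E}x_{t,j(E)}.
$$

**Lemma 5.** *(a) Every schedule satisfies $P(X)\le4W(X)$.*

*(b) If each $x_{t,j}$ is nondecreasing in $t$ within every epoch of type $j$, then $W(X)\le P(X)$.*

*Proof.* (a) Fix $j$. Its contribution to either side is the integral over $\theta\ge0$ of the corresponding quantity for the 0/1 schedule $\mathbf 1[x_{t,j}>\theta]$. So it suffices to show that the type-$j$ epochs meeting an interval $I$ have total price at most $4\beta_j+4\sum_{t\in I}\ell_{t,j}$.

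A heavy epoch $\{b\}\subseteq I$ has price at most $2\ell_{b,j}$. Now consider a light epoch $[b,e]$ that is neither the first nor the last epoch meeting $I$. Then $[b,e+1]\subseteq I$, and by maximality its price is $2\beta_j<2\sum_{t=b}^{e+1}\ell_{t,j}$. These estimates use each slot at most twice. The first and last epochs, if light, contribute at most $4\beta_j$ together.

(b) In an epoch starting at $b$ with maximum value $x$, powering up costs at most $\beta_jx$. Idling costs at most $\max\{\beta_j,\ell_{b,j}\}x$. ∎

A **lease** is a pair $i=(E,k)$, where $E$ is an epoch of some type $j$ and $k\in\{0,\dots,\lceil\log_2m_j\rceil\}$. It provides $\min\{2^k,m_j\}$ servers during $E$. Its price is $w_i=2^kw_E$, and its start $b_i$ is the first slot of $E$.

A **plan** $S$ is a set of leases, with price $w(S)=\sum_{i\in S}w_i$. Its configuration $x_t(S)$ uses, for each type, the largest lease in $S$ whose epoch contains $t$. If there is none, that coordinate is zero.

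**Lemma 6.** *For every integral schedule $X$ there is a plan $S$ with $w(S)\le8W(X)$ and $x_t(S)\ge x_t$ for all $t$.*

*Proof.* For each epoch in which the maximum number of servers is $x\ge1$, take the lease with $k=\lceil\log_2x\rceil$. Then $w(S)\le2P(X)\le8W(X)$. ∎

## 3. The upper bound

### 3.1 The algorithm

Put $K=\sqrt d$. For each lease $i$, define a weight depending on an age $a$:
$$
r_i(a)=\begin{cases}\sqrt{w_i/(Ka)}&\text{if }0<a<Kw_i,\\[2pt]0&\text{otherwise.}\end{cases}
$$
On $(0,\infty)$ this function is nonincreasing and right-continuous. Moreover,
$$
\int_{\mathbb R}r_i(a)\,da=2w_i.\tag{2}
$$

Each plan $S$ has a deterministic **clock** $D_t(S)$. In slot $t$, the clock first advances by the cost that the plan incurs,
$$
\Delta_t(S)=h_t(x_t(S))+\sum_{i\in S:\ b_i=t}w_i .
$$
It then waits until the plan's leases have total weight at most one. Formally, $D_0(S)=0$ and
$$
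D_t(S)=\min\Big\{s\ge D_{t-1}(S)+\Delta_t(S):\ \sum_{i\in S:\ b_i\le t}r_i\big(s-D_{b_i-1}(S)\big)\le1\Big\}.\tag{3}
$$
The argument of $r_i$ in (3) is at least $w_i>0$. The sum is therefore nonincreasing and right-continuous in $s$, and it is eventually zero, so the minimum exists. Once a plan incurs infinite cost, its clock is defined to be infinite.

When lease $i$ starts, draw an independent $\xi_i\in[0,1]$ with
$$
\Pr[\xi_i\le\theta]=\theta^4\qquad(0\le\theta\le1).
$$
Define the **score** of a plan and the optimal score by
$$
C_t(S)=D_t(S)+\sum_{i\in S:\ b_i\le t}w_i\xi_i,\qquad F_t=\min_SC_t(S).
$$
The score $C_t(S)$ depends only on the input up to slot $t$ and on the leases of $S$ that have started by then. Let $S_t$ be a minimizer consisting of such leases, with ties broken by a fixed rule. We have $F_0=0$. Also $F_t<\infty$, because the plan containing all leases has finite score.

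> **Algorithm.** In slot $t$, compute $S_t$. Buy every lease of $S_t$ whose epoch contains $t$, unless it has already been bought. For each type, run the servers of the largest lease bought in its current epoch, or none if there is no such lease.

By Lemma 5(b), the algorithm's switching and idle cost is at most the total price of the leases it buys.

### 3.2 The optimal score

**Lemma 7.** *For every integral schedule $X$ and every outcome of the random choices, $F_T\le H(X)+32W(X)$.*

*Proof.* Assume $H(X)<\infty$, and let $S$ be the plan from Lemma 6. By monotonicity of $h_t$,
$$
\sum_t\Delta_t(S)\le H(X)+w(S).
$$
Let $R(s)=\sum_{i\in S}r_i(s-D_{b_i-1}(S))$. The waiting intervals $[D_{t-1}(S)+\Delta_t(S),\,D_t(S))$ are disjoint, and $R>1$ on each of them. By (2), their total length is at most $\int R=2w(S)$.

Hence $D_T(S)\le H(X)+3w(S)$. The perturbation adds at most $w(S)$, so
$$
F_T\le H(X)+4w(S)\le H(X)+32W(X).\qquad∎
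$$

For $t'\le t$ we have $F_{t'}\le C_{t'}(S_t)$, and therefore
$$
F_t-F_{t'}\ \ge\ C_t(S_t)-C_{t'}(S_t)\ \ge\ D_t(S_t)-D_{t'}(S_t)\ \ge\ 0.\tag{4}
$$

The algorithm's configuration in slot $t$ dominates $x_t(S_t)$. By (3) and (4), its service cost in that slot is at most $h_t(x_t(S_t))\le F_t-F_{t-1}$. In particular the schedule is always feasible, and
$$
H(\mathrm{ALG})\le F_T.\tag{5}
$$

### 3.3 Paying for the leases

Let $\sigma_i=F_{b_i-1}$ be the optimal score just before lease $i$ starts. Put $F_{T+1}=\infty$ and define the **charge** of $i$ by
$$
Q_i=\sum_{t:\ i\in S_t}\ \int_{F_t}^{F_{t+1}}r_i(s-\sigma_i)\,ds .
$$
The plan $S_t$ describes the entire history, so it may contain $i$ after the epoch of $i$ has ended. Such slots also count in $Q_i$.

**Lemma 8.** *For every outcome of the random choices, $\sum_iQ_i\le3F_T$.*

*Proof.* Let $i\in S_t$ and $s\ge F_t$. By (4),
$$
s-\sigma_i\ge D_t(S_t)-D_{b_i-1}(S_t)>0.
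$$
Since $r_i$ is nonincreasing on $(0,\infty)$, (3) gives $\sum_{i\in S_t}r_i(s-\sigma_i)\le1$. The slots $t<T$ thus contribute at most $F_T$ in total. By (2), slot $T$ contributes at most $2w(S_T)\le2F_T$. ∎

For an epoch $E=[b,e]$, let $L_E=F_e-F_{b-1}$. The epochs of each type partition the slots, so
$$
\sum_EL_E=d\,F_T.\tag{6}
$$

The next lemma is the core of the proof.

**Lemma 9.** *For every lease $i=(E,k)$,*
$$
w_i\Pr[i\text{ is bought}]\ \le\ 5K\,\mathbb E[Q_i]+\mathbb E\left[\min\Big\{w_i,\ \frac{(2L_E/K)^2}{w_i}\Big\}\right].
$$

*Proof.* We prove the inequality conditionally on all perturbations other than $\xi=\xi_i$. Write $w=w_i$. The value $\sigma_i$ is now fixed. For $t\ge b_i$, put
$$
A_t=\min_{S\not\ni i}C_t(S),\qquad B_t=\min_{S\ni i}C_t(S)-w\xi .
$$
The clocks $D_t(S)$ are deterministic, so neither quantity depends on $\xi$. The value $B_t$ is finite. The value $A_t$ may be infinite and is nondecreasing in $t$. Furthermore,
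$$
F_t=\min\{A_t,\ B_t+w\xi\}.
$$

Fix a slot $t\in E$ maximizing $A_t-B_t$, and set
$$
\theta=\min\{1,\ (A_t-B_t)/w\},\qquad a=B_t-\sigma_i .
$$
None of $t,\theta,a$ depends on $\xi$.

*Probability of a purchase.* If $i$ is bought, then $w\xi\le A_{t'}-B_{t'}$ for some $t'\in E$, and so $\xi\le\theta$. If $\theta\le0$, this has probability zero and we are done. Assume from now on that $\theta>0$. Then
$$
\Pr[i\text{ is bought}]\le\theta^4.\tag{7}
$$

*Bounds on $a$.* Every plan $S\ni i$ satisfies $C_t(S)-w\xi\ge C_{b_i-1}(S)+w\ge\sigma_i+w$. Also, $B_t<A_t$ implies $B_t\le F_t$. Thus, for every value of $\xi$,
$$
w\le a\le L_E.\tag{8}
$$

*A margin forces a charge.* Suppose $\xi<\theta$, so that $F_t=B_t+w\xi$. Take any
$$
s\in[B_t+w\xi,\ B_t+w\theta),
$$
and let $t'\in[t,T]$ satisfy $F_{t'}\le s<F_{t'+1}$. Then
$$
F_{t'}\le s<A_t\le A_{t'},
$$
which forces $i\in S_{t'}$. By (8) we also have $0<s-\sigma_i<a+w\le2a$. Integrating over these values of $s$ gives $Q_i\ge w(\theta-\xi)\,r_i(2a)$.

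Since $\mathbb E(\theta-\xi)^+=\int_0^\theta x^4\,dx=\theta^5/5$, we obtain
$$
\mathbb E[Q_i]\ge\frac{w\theta^5}{5}\,r_i(2a).\tag{9}
$$

*Conclusion.* Let $y=2a/(Kw)$.

If $y\ge\theta^2$, then (8) gives
$$
w\theta^4\le w\min\{1,y^2\}\le\min\{w,\ (2L_E/K)^2/w\}
$$
for every value of $\xi$.

If $y<\theta^2$, then $y<1$ and $r_i(2a)=1/(K\sqrt y)>1/(K\theta)$. Now (9) gives $w\theta^4\le5K\,\mathbb E[Q_i]$.

In both cases the lemma follows from (7). ∎

### 3.4 Proof of Theorem 1

The lease prices within one epoch form a geometric sequence with ratio two. Hence, for any $z\ge0$,
$$
\sum_{i=(E,k)}\min\{w_i,\ z^2/w_i\}\le4z,
$$
where the sum is over $k$. Indeed, the terms with $w_i\le z$ sum to at most $2z$, and so do the remaining terms.

Sum Lemma 9 over all leases, taking $z=2L_E/K$ in epoch $E$. By Lemma 8 and (6),
$$
\mathbb E\,W(\mathrm{ALG})\le\Big(15K+\frac{8d}K\Big)\mathbb E F_T=23\sqrt d\ \mathbb EF_T .
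$$
Add (5) and apply Lemma 7 to an optimal schedule:
$$
\mathbb E[\mathrm{cost}]\le(1+23\sqrt d)\cdot32\,\mathrm{OPT}\le768\sqrt d\ \mathrm{OPT}.\qquad∎
$$

**Remark.** The factor $\sqrt d$ is needed only on the switching and idle cost of the benchmark. Run the algorithm with every $h_t$ multiplied by $\varepsilon/(23\sqrt d)$. The same inequalities give, for every integral schedule $X$,
$$
\mathbb E[\mathrm{cost}]\le(1+\varepsilon)H(X)+736(1+1/\varepsilon)\sqrt d\ W(X).
$$

**Proof of Corollary 3.** Buy all zero-cost resources at the start. Create one type for each remaining set, facility or variable, with no idle costs. Each type then has a single epoch, so the algorithm never releases anything.

For a covering constraint, let $h_t$ be zero where the constraint holds and infinite elsewhere. For a client, let $h_t$ be its cheapest connection cost to an open facility. Theorem 1 gives the upper bound.

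Each problem contains unweighted set cover with $m$ sets, so the lower bound follows from [DN26], or from Lemma 10 below. ∎

## 4. The lower bound for fixed cost functions

Let $q=\lfloor\sqrt{d/2}\rfloor$, $k=2q$ and $n=kq\le d$. Identify $n$ of the $d$ servers with $V=[k]\times[q]$.

In the **covering game**, nonempty sets $e\subseteq V$ are requested one at a time. The player maintains a growing set $U\subseteq V$ that meets every set requested so far. The following lemma is a version of the construction of Doron-Arad and Naor [DN26]. We include a proof for completeness.

**Lemma 10.** *There is a random request sequence, containing each set at most $k$ times, with two properties. Some $k$ elements always meet all requests. Every online player ends with $\mathbb E|U|\ge n/16$.*

*Proof.* A transversal contains one element from each of the $k$ rows of $V$. Choose $2^k$ independent uniform transversals $Y_1,\dots,Y_{2^k}$. By the AM–GM inequality, a fixed set of size at most $n/8$ contains a given one with probability at most $8^{-k}$. So the probability that some such set contains $Y_\iota$ for $q$ distinct indices $\iota$ is at most
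$$
2^n\,(2^k)^q\,8^{-kq}=2^{-n}<1.
$$
Fix transversals for which this does not happen.

Let $J_0=[2^k]$, and let $J_{r+1}$ be a uniformly random half of $J_r$. In round $r=0,\dots,k-1$, request every set that meets all $Y_\iota$ with $\iota\in J_r$. The transversal indexed by the single element of $J_k$ meets all requests.

After round $r$, the set $U$ contains some $Y_\iota$ with $\iota\in J_r$. Otherwise $V\setminus U$ would have been requested in that round, and $U$ does not meet it. Let $\iota_r$ be the least such index.

Given the past, $\iota_r\notin J_{r+1}$ with probability $1/2$. The indices discarded in this way are distinct, and their number has distribution $\mathrm{Bin}(2q,1/2)$. With probability at least $1/2$ there are at least $q$ of them, and then $|U|>n/8$. ∎

**Proof of Theorem 2.** We encode each possible request by a load level. List the nonempty subsets of $V$ as $e_1,\dots,e_N$. Put $\delta=1/(kN)$, $M=2d^2kN$ and $\mu_0=0$. For $1\le i\le N$, put
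$$
\mu_i=(2d)^i,\qquad c_i=\delta M^{i-N}(2d)^{-N},\qquad n_i=(2dM)^{N-i}.
$$
Then $n_ic_i\mu_i=\delta$ and $c_{i+1}=Mc_i$. Let $G=k\sum_in_i$.

Every server has capacity $\mu_N$ and cost function $f_j=1/G+\varphi_j$. Here $\varphi_j$ is continuous, $\varphi_j(0)=0$, and its slope on $(\mu_{i-1},\mu_i)$ is
$$
\begin{cases}c_i&\text{if }j\in e_i,\\ Mc_i&\text{if }j\notin e_i.\end{cases}
$$
These slopes are positive and nondecreasing, so $f_j$ is increasing and convex.

Represent request $e_i$ by a **block** of $n_i$ slots with load $\mu_i$. A block has two properties.

- If a server of $e_i$ is active throughout the block, it can take the entire load. The block's service cost is then at most $n_ic_i\mu_i=\delta$.
- If no server of $e_i$ is active at any time in the block, call the block *missed*. In each of its slots, some server outside $e_i$ has load at least $\mu_i/d$. Since $\mu_i/d-\mu_{i-1}\ge\mu_i/(2d)$, the service cost is at least $n_iMc_i\mu_i/(2d)=d$.

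A **phase** consists of $G$ slots with zero load, followed by the blocks of a request sequence drawn from Lemma 10. There are at most $kN$ blocks, and they occupy at most $G$ slots.

Offline, we power up $k$ servers that meet all requests and keep them on during the blocks. The switching, idle and service costs sum to at most $k+k+1\le3k$.

Any online algorithm defines a player for the covering game. Let $U$ be the set of servers in $V$ that have been active during a block of the current phase. As soon as a block is missed, set $U=V$.

The algorithm's cost in the phase is at least the final size of $U$. If a block was missed, it paid at least $d\ge n$. Otherwise, each server in $U$ was either powered up in this phase or active throughout the $G$ initial slots, and either costs at least one.

Concatenate $p$ independent phases. The expected online cost is at least $pn/16$, while $\mathrm{OPT}\le3kp$. Letting $p\to\infty$ eliminates any additive constant and gives a ratio of at least $n/(48k)=q/48$. ∎

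## 5. Logarithmic bounds in the convex model

We use the following result.

**Theorem (Gupta and Nagarajan [GN14, Section 2]).** *Consider minimizing a linear function with positive coefficients over $y\ge0$. Constraints $\sum_ia_iy_i\ge1$ arrive online, with $a_i\ge0$ and at most $\kappa\ge2$ nonzero coefficients each. A deterministic algorithm maintains a nondecreasing feasible solution of cost $O(\log\kappa)$ times the optimum. For each constraint it performs $O(\log\kappa)$ rounds of arithmetic updates, involving only that constraint's variables.*

We give this solver a variable $y_E$ of cost $w_E$ for each epoch, and a variable $\zeta_t$ of cost one for each slot. The constraints are knapsack-cover inequalities [CFLP00] derived from the dual of (1).

### 5.1 Generating constraints

Fix a slot $t$, and write $y_j$ for the variable of the current type-$j$ epoch. For $p\ge0$, let
$$
v_j(p)=\max_{0\le z\le u_j}\big(pz-\varphi_{t,j}(z)\big).
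$$
This function is continuous, convex and nonnegative, with $v_j(0)=0$.

The load equality in (1) may be relaxed to "$\ge$", because the costs are nondecreasing. The minimax theorem then gives, for real $x\ge0$,
$$
h_t(x)=\sup_{p\ge0}\Big(p\lambda_t-\sum_jx_jv_j(p)\Big).\tag{10}
$$

If $\lambda_t=0$, then $h_t=0$ and we submit no constraint. Otherwise we first submit
$$
\zeta_t\ge\eta_t:=\lambda_t\,t^{-2}\min_j\beta_j/u_j .
$$
We then repeat the following steps, using a parameter $\alpha_t\ge4$ specified below.

1. From the current solution, compute $A=\{j:\alpha_ty_j\ge m_j\}$ and $\rho=4\zeta_t$. Let $g(p)=p\lambda_t-\sum_{j\in A}m_jv_j(p)$.
2. If $g(p)\le\rho$ for all $p\ge0$, stop.
3. Let $p_0>0$ be the least solution of $g(p)=\rho$. For $j\notin A$, put $a_j=v_j(p_0)/\rho$ in the fractional problem and $a_j=\min\{1,v_j(p_0)/\rho\}$ in the integral problem. If $\sum_{j\notin A}a_jy_j\ge1/4$, stop.
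4. Submit $\zeta_t/\rho+\sum_{j\notin A}a_jy_j\ge1$, treating $\rho$ and the $a_j$ as constants.

**Cost of the solver.** Let $X^*$ be an optimal schedule, fractional or integral as appropriate. Put
$$
y_E^*=\max_{t\in E}x^*_{t,j(E)},\qquad\zeta_t^*=h_t(x_t^*)+\eta_t.
$$
By (10) and $x^*_{t,j}\le m_j$, we have $\zeta_t^*\ge\rho-\sum_{j\notin A}y_j^*v_j(p_0)$. So the untruncated constraint holds. For integral $y^*$ the truncated constraint holds too: either a variable with a truncated coefficient is at least one, or all such variables are zero.

Next, $\mathrm{OPT}\ge\sum_j\beta_jx^*_{t,j}\ge t^2\eta_t$ for each $t$, so $\sum_t\eta_t\le2\,\mathrm{OPT}$. By Lemma 5(a), the solution $(y^*,\zeta^*)$ costs at most $6\,\mathrm{OPT}$. The solver's cost therefore satisfies, at every stage,
$$
\Lambda:=\sum_Ew_Ey_E+\sum_t\zeta_t=O(\log(d+1))\,\mathrm{OPT}.\tag{11}
$$

**Termination.** In step 4, the left side rises from below $1/2$ to at least $1$. One of its at most $d+1$ terms therefore satisfies
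$$
\text{new value}>\tfrac32\cdot\text{old value}+\tfrac1{4(d+1)}.
$$
This can happen only finitely often for each variable. Indeed, $\zeta_t\ge\eta_t$ is bounded by (11), and $y_j$ appears only while $y_j<m_j$.

In the integral problem $a_j\le1$, so $y_j>1/(4(d+1))$ after its first such increase. The number of iterations in slot $t$ is then
$$
O\Big(\sum_j\log(2dm_j)+\log(2d\,\mathrm{OPT}/\eta_t)\Big).
$$
For explicit rational piecewise linear costs, this is polynomial in the input size. Each iteration also takes polynomially many operations, since $v_j$ and $g$ are explicit piecewise linear functions.

**One inequality suffices per slot.** Consider the final iteration of slot $t$. Call $x\in\prod_j[0,m_j]$ **good** if

- $x_j=m_j$ for all $j\in A$, and
- $\sum_{j\notin A}a_jx_j\ge1$, in case the loop stopped in step 3.

If $\lambda_t=0$, every $x$ is good. We claim that
$$
x\text{ good}\quad\Longrightarrow\quad h_t(x)\le4\zeta_t.\tag{12}
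$$
By (10), $h_t(x)$ is the supremum of $\psi(p)=g(p)-\sum_{j\notin A}x_jv_j(p)$. After a stop in step 2, we have $\psi\le g\le\rho$ everywhere. After a stop in step 3, this bound holds on $[0,p_0]$. Moreover, $\psi$ is concave with $\psi(0)=0$ and $\psi(p_0)\le0$, so $\psi\le0$ beyond $p_0$. This proves (12).

### 5.2 Proof of Theorem 4(a)

Take $\alpha_t=4$ and play $x_{t,j}=\min\{m_j,4y_j\}$. This configuration is good, and each coordinate is nondecreasing within its epochs. By Lemma 5(b) and (12), the total cost is at most $4\Lambda$. Now (11) gives the upper bound.

For the lower bound we use the standard halving argument. Take $m_j=\beta_j=u_j=\lambda_t=1$, and represent a request $e_t\subseteq[d]$ by
$$
f_{t,j}(z)=\begin{cases}0&j\in e_t,\\ dz&j\notin e_t.\end{cases}\tag{13}
$$
By convexity, a randomized fractional algorithm can be replaced by its expectation, so assume the algorithm is deterministic.

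Let $r=\lfloor\log_2d\rfloor$ and first request a set of size $2^r$. Repeatedly split the current set in half, and request the half on which the algorithm has less mass, until one element remains. Then $\mathrm{OPT}\le1$.

If the mass on a requested set is ever below $1/2$, the algorithm pays at least $d/2$. Otherwise each of the $r$ disjoint discarded halves carried mass at least $1/4$, and the switching cost is at least $r/4$. ∎

### 5.3 Proof of Theorem 4(b)

Let $\tau_t$ be the length of the longest epoch within slots $1,\dots,t$, including the unfinished epochs. It is nondecreasing and at most $\tau$. Put $\alpha_t=16(1+\ln\tau_t)$. The solver's run is deterministic.

Draw an independent uniform $U_E\in[0,1)$ for each epoch. In slot $t$, with $E$ the current type-$j$ epoch, let
$$
\hat x_{t,j}=\min\{m_j,\lfloor\alpha_ty_j+U_E\rfloor\}.
$$
Each coordinate is nondecreasing within its epochs. By Lemma 5(b), this schedule has expected switching and idle cost at most $\alpha_T\sum_Ew_Ey_E$, where $y_E$ denotes the final value.

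For $j\in A$ we have $\hat x_{t,j}=m_j$. For $j\notin A$ the cap has no effect, so $\hat x_{t,j}$ is an integer plus a Bernoulli variable, with mean $\alpha_ty_j$.

Suppose the loop stopped in step 3. Then $Z=\sum_{j\notin A}a_j\hat x_{t,j}$ is a sum of independent $[0,1]$-valued variables, with $\mathbb EZ\ge\alpha_t/4$. Thus
$$
\Pr[\hat x_t\text{ is not good}]=\Pr[Z<1]\le e\,\mathbb Ee^{-Z}\le e^{\,1-(1-1/e)\alpha_t/4}\le\frac1{e\tau_t^2}.
$$
In all other cases $\hat x_t$ is certainly good.

If $\hat x_t$ is good, play it. Otherwise repeat the rounding with fresh random numbers until a good vector $x'_t$ appears. Play the coordinatewise maximum of $\hat x_t$ and $x'_t$ in this slot only.

Each trial succeeds with probability at least $1/2$. Given that a repair occurs, it therefore takes at most two trials in expectation, and $\mathbb Ex'_{t,j}\le2\alpha_ty_j$. The repair adds switching and idle cost at most $(\beta_j+\ell_{t,j})x'_{t,j}\le w_Ex'_{t,j}$ for type $j$.

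In the $\nu$-th slot of an epoch we have $\tau_t\ge\nu$. The expected repair cost for epoch $E$ is therefore at most
$$
2\alpha_Tw_Ey_E\sum_{\nu\ge1}\frac1{e\nu^2}\le2\alpha_Tw_Ey_E.
$$
By (12), the service cost is at most $4\sum_t\zeta_t$. The total expected cost is thus at most $3\alpha_T\Lambda$, and (11) completes the proof. ∎

### 5.4 Limits of rounding

The functions (13) embed online set cover with one slot per request, since an uncovered request costs as much as buying every set. Levin's bound [Lev26] therefore shows that $O(\log d\log T)$ is optimal up to a factor $O(\log\log d+\log\log T)$ whenever $\log^2T\le d\le2^T$.

The same embedding bears on the rounding question of [AQ21a, AQ21b]. For even $d$, request every set of size $d/2$. The fractional schedule $x_j=2/d$ costs $2$. Every integral schedule costs more than $d/2$, because it either uses more than $d/2$ servers or leaves a request uncovered.

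So rounding can lose a factor $\Omega(d)$ on long horizons, even offline. In particular, Theorem 1 cannot be proved by comparing with the fractional optimum.

## References

- **[AQ21a]** S. Albers, J. Quedenfeld. Algorithms for energy conservation in heterogeneous data centers. CIAC 2021. arXiv:2107.14672.
- **[AQ21b]** S. Albers, J. Quedenfeld. Algorithms for right-sizing heterogeneous data centers. SPAA 2021. arXiv:2107.14692.
- **[BBLS23]** S. Bhattacharya, N. Buchbinder, R. Levin, T. Saranurak. Chasing positive bodies. FOCS 2023. arXiv:2304.01889.
- **[BCN14]** N. Buchbinder, S. Chen, J. Naor. Competitive analysis via regularization. SODA 2014.
- **[CFLP00]** R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
- **[Chr26]** N. Christianson. A linear lower bound for convex body chasing in every norm. arXiv:2610.32670, 2026.
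- **[DN26]** I. Doron-Arad, J. Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.
- **[GN14]** A. Gupta, V. Nagarajan. Approximating sparse covering integer programs online. Mathematics of Operations Research, 2014. arXiv:1205.0175.
- **[GTW14]** A. Gupta, K. Talwar, U. Wieder. Changing bases: multistage optimization for matroids and matchings. ICALP 2014.
- **[Kor04]** S. Korman. On the use of randomization in the online set cover problem. M.Sc. thesis, Weizmann Institute of Science, 2004.
- **[KV05]** A. Kalai, S. Vempala. Efficient algorithms for online decision problems. Journal of Computer and System Sciences, 2005.
- **[KY13]** C. Koufogiannakis, N. Young. Greedy $\Delta$-approximation algorithm for covering with arbitrary constraints and submodular cost. Algorithmica, 2013.
- **[Lev26]** R. Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610, 2026.
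- **[LWAT13]** M. Lin, A. Wierman, L. Andrew, E. Thereska. Dynamic right-sizing for power-proportional data centers. IEEE/ACM Transactions on Networking, 2013.
- **[Mey05]** A. Meyerson. The parking permit problem. FOCS 2005.
- **[Sel20]** M. Sellke. Chasing convex bodies optimally. SODA 2020.
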